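\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The $L^p$ Neumann Problem in Convex Domains:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Geng and Shen that, in a bounded convex
domain, the Neumann problem for harmonic functions is well posed with $L^p$ data
for all $1<p<\infty$. The estimate for $p>2$, with a constant linear in $p$,
is deduced from the $L^2$ estimate by a maximum principle and Banach's fixed
point theorem.
\end{abstract}

\section{Introduction}

This note contains a new proof of the following theorem of Geng and Shen
\cite[Theorem 1.1]{GS}.

\begin{thm}\label{main}
Suppose that $\Omega\subset\mathbb{R}^d$, $d\ge 2$, is bounded, open and convex,
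and that $1<p<\infty$. For each $f\in L^p(\partial\Omega)$ with
$\int_{\partial\Omega}f\,d\sigma=0$, the problem
\begin{equation}\label{NP}
\Delta u=0 \ \text{ in }\Omega,\qquad
\frac{\partial u}{\partial n}=f \ \text{ n.t. on }\partial\Omega,\qquad
(\nabla u)^*\in L^p(\partial\Omega)
\end{equation}
has a solution, and any two solutions differ by a constant. Furthermore,
\begin{equation}\label{main-est}
\|(\nabla u)^*\|_p\le C\|f\|_p,
\end{equation}
with $C$ determined by $d$, $p$ and the Lipschitz character of $\Omega$.
\end{thm}

All functions are real, $\sigma$ is surface measure, $n$ is the exterior unit
normal, and $\|\cdot\|_p$ is the norm of $L^p(\partial\Omega)$.
With $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $Q\in\partial\Omega$, we put
\[
\Gamma(Q)=\{x\in\Omega:\ |x-Q|<K\delta(x)\},\qquad
(\nabla u)^*(Q)=\sup_{\Gamma(Q)}|\nabla u|.
\]
The aperture $K$ is a large constant, fixed in Section 2. As is well known, changing
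it alters $\|(\nabla u)^*\|_p$ by a factor that is bounded independently of $u$ and $p$.
The boundary condition in \eqref{NP} asks that $\nabla u(x)\cdot n(Q)\to f(Q)$ as
$x\to Q$ in $\Gamma(Q)$, for a.e.\ $Q$.

For $1<p\le 2$ the conclusion holds in Lipschitz domains, by the classical work of
Jerison and Kenig \cite{JK}, Verchota \cite{V}, and Dahlberg and Kenig \cite{DK}.
Like the earlier proofs, ours takes this for granted (see Theorem \ref{classical}).
The difficulty lies in the range $p>2$, where each exponent fails in some Lipschitz
domain. Kim and Shen \cite{KS} showed that solvability for a given $p>2$ is equivalent
to a weak reverse H\"older inequality for $(\nabla u)^*$, and they verified the
inequality in convex domains for all $p$ if $d=2$, and for a bounded range of $p$ if
$d\ge3$. Geng and Shen verified it for all $p$. They used a level set argument modeled
on Maz'ya's \cite{M}, an iteration of Sobolev inequalities, $W^{2,2}$ estimates and
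square functions. Yang \cite{Y} later treated semiconvex domains and weighted data.
Banerjee and Lewis \cite{BL} replaced the level set argument by a subsolution argument,
which bounds $|\nabla u|$ near any part of the boundary where the Neumann data vanish.
The shortest earlier route to Theorem \ref{main} known to us is to insert this local
bound into the criterion of \cite{KS}. That route still needs an $L^2$ to $L^\infty$
iteration, as well as the real variable theorem behind the criterion \cite{CP,S},
which is proved with maximal functions, Calder\'on--Zygmund cubes and a
good-$\lambda$ inequality.

The proof below needs none of these tools, and it involves no localization to balls or
cubes. For $p>2$, its only input beyond textbook facts is the case $p=2$.
Write $Tg=(\nabla u)^*$, where $u$ has Neumann data $g$, so that
$\|Tg\|_2\le A\|g\|_2$. In Section 2 we show that convexity gives a maximum principle:
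\begin{equation}\label{MP}
\text{if }\ g=0\ \text{ a.e. on }\{Tg>\lambda\},\quad\text{ then }\ Tg\le\lambda\ \text{ a.e.}
\end{equation}
In Section 3, given $f$ and $\lambda>0$, we cut $f$ off at a height that depends on the
result of the cutting. That is, we solve
\begin{equation}\label{fixed}
g=\operatorname{sgn}(f)\,\min\Big\{|f|,\ \frac{(\lambda-Tg)_+}{3A}\Big\}.
\end{equation}
The right side is a contraction of $L^2$, and the solution satisfies the hypothesis of
\eqref{MP} by construction. A few lines then give
\begin{equation}\label{level}
\|(Tf-\lambda)_+\|_2\le \tfrac12\,\|(Tf+3A|f|-\lambda)_+\|_2 ,
\end{equation}
and an integration in $\lambda$ gives $\|Tf\|_p\le 3pA\|f\|_p$ for every $p>2$.

Several ingredients are borrowed. That $|\nabla u|$ is a subsolution up to a convex
boundary with zero Neumann data is classical. The sign condition behind it appears in
\cite[Chapter 3]{G} and is used in \cite{M,KS,GS,BL}.
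Playing Caccioppoli's inequality against Hardy's is a familiar way to prove theorems of
Phragm\'en--Lindel\"of type, and the final integration in $\lambda$ is the usual one
from good-$\lambda$ arguments. Principles like \eqref{MP}, in which a bound on the support
of the data extends to the whole space, have been studied for Riesz transforms of measures
\cite{ENV,EN}. Ouyang, Spector and Stockdale \cite{OSS} split the data by solving a
nonlinear problem, in place of a Calder\'on--Zygmund decomposition. Theirs is an obstacle
problem, which Wang \cite{W} solves on graphs by a contraction, and it leads to weak type
$(1,1)$ bounds. We have not seen equation \eqref{fixed}, or the resulting passage from
$p=2$ to $p>2$, in the literature.

\section{A maximum principle on convex domains}

After a translation and a dilation we may assume that
\[
B(0,1)\subset\Omega\subset B(0,R),
\]
where $R$ is controlled by $d$ and the Lipschitz character of $\Omega$.
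We take $K=2^{d+2}R$, and write $\phi_E$ for the average of $\phi$ over $E$.

It is convenient to allow data of nonzero mean. For $g\in L^2(\partial\Omega)$, let
$u_g\in H^1(\Omega)$ be the function, unique up to a constant, such that
\begin{equation}\label{weak}
\int_\Omega\nabla u_g\cdot\nabla\phi\,dx=\int_{\partial\Omega}g\,(\phi-\phi_\Omega)\,d\sigma
\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
Thus $u_g$ has Neumann data $g$, and $\Delta u_g$ is the constant
$|\Omega|^{-1}\int_{\partial\Omega}g\,d\sigma$. In particular $\nabla u_g$ is harmonic.
Define
\[
Tg=(\nabla u_g)^*.
\]

\begin{thm}\label{max}
Let $g\in L^2(\partial\Omega)$ and $\lambda>0$. If $g=0$ a.e.\ on $\{Tg>\lambda\}$,
then $Tg\le\lambda$ on $\partial\Omega$.
\end{thm}

We need two inequalities that point in opposite directions. The first is of Caccioppoli type.

\begin{lemma}\label{cacc}
Let $F\subset\partial\Omega$ be closed and nonempty, and let $\rho(x)=\operatorname{dist}(x,F)$.
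Suppose that $g\in L^2(\partial\Omega)$ vanishes a.e.\ outside $F$. Then, for $\lambda>0$,
the function $w=(|\nabla u_g|-\lambda)_+$ satisfies
\begin{equation}\label{cacc-est}
\|\rho\nabla w\|_{L^2(\Omega)}\le 2\|w\|_{L^2(\Omega)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $D\supset\overline\Omega$ be a bounded convex domain with smooth boundary, and let
$v\in H^1(D)$ solve
\begin{equation}\label{weak-D}
\int_D\nabla v\cdot\nabla\phi\,dx=\int_{\partial\Omega}g\,(\phi-\phi_D)\,d\sigma
\qquad\text{for all }\phi\in H^1(D).
\end{equation}
Then $\Delta v$ is constant in $D\setminus F$ and $\partial v/\partial n=0$ on $\partial D$,
so $v$ is smooth on $\overline D\setminus F$. On the part of this set where $\nabla v\neq0$,
the function $|\nabla v|$ is smooth, and it is subharmonic because $\nabla v$ is harmonic.
On $\partial D$ the vector $\tau=\nabla v$ is tangent, and differentiating
$n\cdot\nabla v=0$ along it gives
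\begin{equation}\label{sign}
|\nabla v|\,\frac{\partial|\nabla v|}{\partial n}
=n\cdot(\nabla^2v)\tau=-\tau\cdot\partial_\tau n\le0,
\end{equation}
since $D$ is convex. Put $W=(|\nabla v|-\lambda)_+$ and $\eta=(\rho-\varepsilon)_+$, where
$\varepsilon>0$. The function $W\eta^2$ is nonnegative and Lipschitz, and $|\nabla v|$ is
smooth near its support. By Green's formula,
\[
\int_D\nabla W\cdot\nabla(W\eta^2)\,dx=\int_D\nabla|\nabla v|\cdot\nabla(W\eta^2)\,dx\le0 .
\]
As $|\nabla\eta|\le1$, this yields
$\|\eta\nabla W\|_{L^2(D)}^2\le2\|\eta\nabla W\|_{L^2(D)}\|W\|_{L^2(D)}$.
Dividing and letting $\varepsilon\to0$, we get
\begin{equation}\label{cacc-D}
\|\rho\nabla W\|_{L^2(\Omega)}\le2\|W\|_{L^2(D)}.
\end{equation}

Now choose such domains $D_j\subset(1+\frac1j)\Omega$, for instance sublevel sets of
mollifications of the Minkowski functional of $\Omega$. Let $v_j$, $W_j$ be the
corresponding functions, and extend $u_g$ to a function $u\in H^1(\mathbb{R}^d)$.
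Testing \eqref{weak} and \eqref{weak-D} with $\phi=v_j-u$, we find
\[
\int_{D_j}|\nabla\phi|^2\,dx
=(\phi_\Omega-\phi_{D_j})\int_{\partial\Omega}g\,d\sigma
-\int_{D_j\setminus\Omega}\nabla u\cdot\nabla\phi\,dx .
\]
Poincar\'e's inequality holds in the convex domains $D_j$ with a constant independent of
$j$, so
\[
|\Omega|\,|\phi_\Omega-\phi_{D_j}|
=\Big|\int_{D_j\setminus\Omega}(\phi-\phi_{D_j})\,dx\Big|
\le C|D_j\setminus\Omega|^{1/2}\|\nabla\phi\|_{L^2(D_j)}.
\]
Since $|D_j\setminus\Omega|\to0$, it follows that $\|\nabla v_j-\nabla u\|_{L^2(D_j)}\to0$.
Hence $W_j\to w$ in $L^2(\Omega)$ and $\|W_j\|_{L^2(D_j)}\to\|w\|_{L^2(\Omega)}$.
By weak lower semicontinuity, \eqref{cacc-D} passes to the limit and gives \eqref{cacc-est}.
\end{proof}

The second is Hardy's inequality along rays.

\begin{lemma}\label{hardy}
If $w$ is locally Lipschitz in $\Omega$ and vanishes in $\frac12\Omega$, then
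\[
\|w\|_{L^2(\Omega)}\le 2^{(d+1)/2}R\,\|\delta\nabla w\|_{L^2(\Omega)}.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $\omega$, let $r\omega\in\partial\Omega$ with $1\le r\le R$, and put
$h(s)=w(s\omega)$. For $b<r$ we have $\int_0^bh^2\,ds=2\int_0^b(b-s)hh'\,ds$.
The Cauchy--Schwarz inequality and the limit $b\to r$ give
\[
\int_0^rh^2\,ds\le4\int_0^r(r-s)^2|h'|^2\,ds .
\]
Both integrands vanish for $s<r/2$, so we may insert the weight $s^{d-1}$ on both sides at
the cost of a factor $2^{d-1}$. By convexity, $\Omega$ contains the ball
$B(s\omega,1-s/r)$, whence $r-s\le R\,\delta(s\omega)$. It remains to integrate in $\omega$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{max}]
The set $\{Tg>\lambda\}$ is the intersection of $\partial\Omega$ with the union of the open
balls $B(x,K\delta(x))$ for which $|\nabla u_g(x)|>\lambda$. Hence $F=\{Tg\le\lambda\}$ is
closed. It is nonempty, for otherwise $g=0$ a.e.\ and $Tg=0$.
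Let $\rho$ and $w$ be as in Lemma \ref{cacc}.

If $x\in\Omega$ and $\rho(x)<K\delta(x)$, then $x\in\Gamma(Q)$ for some $Q\in F$, and so
$w(x)=0$. The set of such $x$ is open. It contains $\frac12\Omega$, where
$\delta\ge\frac12$ and $\rho\le2R<K/2$. Thus Lemma \ref{hardy} applies, and
$\delta|\nabla w|\le K^{-1}\rho|\nabla w|$ a.e.\ in $\Omega$. The two lemmas now give
\[
\|w\|_{L^2(\Omega)}
\le\frac{2^{(d+1)/2}R}{K}\,\|\rho\nabla w\|_{L^2(\Omega)}
\le\frac{2^{(d+3)/2}R}{K}\,\|w\|_{L^2(\Omega)}
\le\frac12\|w\|_{L^2(\Omega)}.
\]
Since $w\in L^2(\Omega)$, we conclude that $w=0$, that is, $|\nabla u_g|\le\lambda$ in $\Omega$.
\end{proof}

\section{From the maximum principle to $L^p$ estimates}

No geometry is involved in this section, and $\partial\Omega$ could be any finite measure space.

\begin{thm}\label{extra}
Let $T$ map $L^2(\partial\Omega)$ to nonnegative functions in $L^2(\partial\Omega)$.
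Assume that, for some $A>0$ and all $f,g\in L^2(\partial\Omega)$,
\begin{equation}\label{hyp}
|Tf-Tg|\le T(f-g)\ \text{ a.e.},\qquad \|Tg\|_2\le A\|g\|_2,
\end{equation}
and that \eqref{MP} holds for all $g\in L^2(\partial\Omega)$ and $\lambda>0$.
Then, for $2<p<\infty$ and $f\in L^p(\partial\Omega)$,
\begin{equation}\label{Lp}
\|Tf\|_p\le3pA\,\|f\|_p .
\end{equation}
\end{thm}

The heart of the matter is the next lemma.

\begin{lemma}\label{key}
Under the hypotheses of Theorem \ref{extra}, inequality \eqref{level} holds for all
$f\in L^2(\partial\Omega)$ and $\lambda>0$.
\end{lemma}

\begin{proof}
Let $\Phi(g)$ be the right side of \eqref{fixed}. Then $|\Phi(g)|\le|f|$, and by \eqref{hyp},
\[
\|\Phi(g_1)-\Phi(g_2)\|_2\le\frac1{3A}\|Tg_1-Tg_2\|_2\le\frac13\|g_1-g_2\|_2 .
\]
So $\Phi$ has a fixed point $g\in L^2(\partial\Omega)$. By \eqref{fixed}, $g$ vanishes where
$Tg>\lambda$. Therefore $Tg\le\lambda$ a.e., by \eqref{MP}.

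Put $b=f-g$. Since $\lambda-Tg\ge0$, equation \eqref{fixed} and the bound $Tg\le Tf+Tb$ give
\[
3A|b|=(Tg+3A|f|-\lambda)_+\le(Tf+3A|f|-\lambda)_++Tb .
\]
Taking $L^2$ norms and using $\|Tb\|_2\le A\|b\|_2$, we obtain
\[
2A\|b\|_2\le\|(Tf+3A|f|-\lambda)_+\|_2 .
\]
On the other hand $Tf\le Tg+Tb\le\lambda+Tb$, so that $\|(Tf-\lambda)_+\|_2\le A\|b\|_2$.
The last two inequalities give \eqref{level}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{extra}]
For measurable $H\ge0$, Tonelli's theorem gives
\begin{equation}\label{layer}
\int_0^\infty\|(H-\lambda)_+\|_2^2\,\lambda^{p-3}\,d\lambda=c_p\|H\|_p^p,
\qquad c_p=\int_0^1(1-t)^2t^{p-3}\,dt,
\end{equation}
and $0<c_p<\infty$ because $p>2$.

Suppose first that $f$ is bounded, and choose $M>3A\|f\|_\infty$.
By \eqref{level}, the nonincreasing function $m(\lambda)=\|(Tf-\lambda)_+\|_2$ satisfies
$m(\lambda+M)\le\frac12m(\lambda)$ for $\lambda\ge0$. Thus $m$ is bounded and decays
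exponentially, and $Tf\in L^p$ by \eqref{layer}. Now square \eqref{level} and integrate it
against $\lambda^{p-3}d\lambda$. By \eqref{layer},
\[
4^{1/p}\|Tf\|_p\le\big\|Tf+3A|f|\big\|_p\le\|Tf\|_p+3A\|f\|_p .
\]
Since $4^{1/p}-1\ge(\log4)/p>1/p$, this proves \eqref{Lp} for bounded $f$.

For general $f\in L^p$, let $f_k=f\chi_{\{|f|\le k\}}$. Then $Tf_k\to Tf$ in $L^2$ by
\eqref{hyp}, and \eqref{Lp} follows from Fatou's lemma along a subsequence.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the following classical result \cite{JK,V,DK}; see also \cite[Chapter 2]{K}.

\begin{thm}\label{classical}
Let $\Omega\subset\mathbb{R}^d$, $d\ge2$, be a bounded Lipschitz domain with connected
boundary, and let $1<p\le2$. For each $f\in L^p(\partial\Omega)$ with
$\int_{\partial\Omega}f\,d\sigma=0$, problem \eqref{NP} has a solution $u$, unique up to a
constant, and \eqref{main-est} holds with $C$ depending only on $d$, $p$, $K$ and the
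Lipschitz character of $\Omega$. If $p=2$, then $u$ is the variational solution:
$u\in H^1(\Omega)$ and
$\int_\Omega\nabla u\cdot\nabla\phi\,dx=\int_{\partial\Omega}f\phi\,d\sigma$
for all $\phi\in H^1(\Omega)$.
\end{thm}

It remains to treat $p>2$. We check that the operator $Tg=(\nabla u_g)^*$ satisfies the
hypotheses of Theorem \ref{extra}. Given $g\in L^2(\partial\Omega)$, let
\[
q(x)=\frac{|x|^2}{2d\,|\Omega|}\int_{\partial\Omega}g\,d\sigma .
\]
Then $|\nabla q|\le C(d,R)\|g\|_2$ on $\overline\Omega$, and $u_g-q$ is the variational
solution of Laplace's equation with the mean zero data $g-\partial q/\partial n$.
Theorem \ref{classical} with $p=2$ therefore gives $\|Tg\|_2\le A\|g\|_2$, where $A$
depends only on $d$ and the Lipschitz character of $\Omega$.
The first inequality in \eqref{hyp} holds because $\nabla u_g$ is linear in $g$, and
\eqref{MP} is Theorem \ref{max}.

Now let $f\in L^p(\partial\Omega)\subset L^2(\partial\Omega)$ have mean zero.
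By Theorem \ref{classical} with $p=2$, the function $u=u_f$ is harmonic and
$\partial u/\partial n=f$ n.t.\ on $\partial\Omega$. By Theorem \ref{extra},
\begin{equation}\label{final}
\|(\nabla u)^*\|_p\le3pA\,\|f\|_p .
\end{equation}
So $u$ solves \eqref{NP} and satisfies \eqref{main-est}. Any other solution of \eqref{NP}
also solves the problem with exponent $2$, and hence differs from $u$ by a constant. \qed

\begin{remark}
The linear growth in $p$ in \eqref{final} cannot be improved. In the unit disc, the
tangential derivative of $u$ is the conjugate function of $f$, and the norm of conjugation
on $L^p$ is of order $p$ as $p\to\infty$.
\end{remark}

\end{document}
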